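\documentclass{article}
\usepackage{times}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\leng}{length}
\DeclareMathOperator{\lev}{level}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\E}{E}

\begin{document}

\title{A simpler approximation scheme for Euclidean Steiner forest}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Borradaile, Klein and
Mathieu that Steiner forest in the Euclidean plane has a randomized
$O(n\polylog n)$-time approximation scheme. Our algorithm adds connection
requests until only a constant number of terminal groups straddle each quadtree
square. A single lemma about Kruskal's algorithm pays for the new requests and
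also takes the place of patching.
\end{abstract}

\section{Introduction}

\subsection{Result and background}

An instance of Euclidean Steiner forest consists of $n$ pairs of points in the
plane. The points are \emph{terminals}, and the two terminals of a pair are
\emph{mates}. A solution is a graph, with points as vertices and line segments
as edges, in which every terminal is connected to its mate. Its other vertices
are \emph{Steiner points}. Let $\OPT$ be the least total length of a solution.
We give a new proof of the following result.

\begin{theorem}[Borradaile, Klein and Mathieu~\cite{BKM}]\label{thm:main}
For every fixed $\epsilon\in(0,1)$, a randomized algorithm finds in
$O(n\log^{O(1/\epsilon)}n)$ time a Steiner forest whose length, with
probability at least $1/2$, is at most $(1+\epsilon)\OPT$.
\end{theorem}

Approximation schemes for Euclidean Steiner \emph{tree} are due to
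Arora~\cite{Arora98} and Mitchell~\cite{Mitchell}. The proof in~\cite{BKM}
extends Arora's method. It partitions the instance and then modifies an optimal
solution three times: to limit its crossings of each quadtree square, to move
the crossings to portals, and to obtain a \emph{cell property} that keeps the
dynamic program small. The simplest earlier proof we know is that of Bateni and
Hajiaghayi~\cite{BH}, who take the first two modifications from~\cite{BKM} and
streamline the third. Chan, Hu and Jiang~\cite{CHJ} and Bartal and
Gottlieb~\cite{BG} treat doubling metrics, by longer arguments and with larger
running times.

The proof below needs no partition step, no bottom-up patching, no cell
property, and no case analysis of sides and corners. Its dynamic program has no
consistency conditions to verify. We use no lemma from any of these papers.

\subsection{Recursive dissection}

Arora's method imposes a randomly shifted quadtree on the plane. It shows that
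some near-optimal solution meets the outside of each square in only a few
points, taken from a short list of \emph{portals}, and it finds the best such
solution by dynamic programming.

We keep this plan, but the vertices of our solution are the quadtree squares
themselves, each placed at its center. The portals of a square are its large
descendants, much as net points serve as portals for Talwar~\cite{Talwar}. All
extra connections are made along \emph{tree edges}, which join a square to its
parent. Only one tree edge leaves any square, so we may add as many as we can
afford without harming the structure already obtained. Kisfaludi-Bak, Nederlof
and W\k{e}grzycki~\cite{KNW} use a ``base-line tree'' with the same feature.

\subsection{Few groups per square}

The obstacle for forests is that many pairs may have one terminal inside a
square and the other outside. Arora observed that his method does work when the
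terminals form few groups, each of which must be connected~\cite{Arora03}. We
reduce to a local version of that case. As in~\cite{BKM}, divide each square
into a constant number of \emph{cells}. If two terminals lie in one cell and
have mates beyond \emph{the same side} of the square, we request that they be
connected too. After this, only a constant number of groups straddle any square.

Because each new request belongs to one line, its cost can be analyzed on that
line alone. Suppose the optimal solution crosses a line $\ell$ at $c$ points.
Then at most $c$ of its components cross $\ell$, and Kruskal's algorithm joins
them by fewer than $c$ paths. A path of length $r$ is needed only if $\ell$
bounds a square of side about $r/\epsilon$, which has probability about
$\epsilon/r$. So the expected cost is $O(\epsilon c)$. The same argument,
applied to the endpoints of the crossing edges in place of the components, makes
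all but $O(1/\epsilon)$ of the edges leaving a square redundant.

Several earlier ideas are close to this one. Charging each crossing according to
its distance from a neighboring crossing is the heart of the patching analysis
in~\cite{KNW}. Paying for merges by counting the components of the whole
solution appears in~\cite{CHJ}. Merging nearby components to shrink a dynamic
program is also the idea of the bounded-treewidth schemes~\cite{BHM,EKM}. The
new steps here are to put the merges into the instance, one line at a time, and
to obtain both the merges and the patching from one lemma.

\paragraph{Basic notation and definitions}
Let $B=2^b$ be the least power of two that is at least $100/\epsilon$, and let
$k=13B$. Running times treat $\epsilon$ as a constant and refer to the real RAM
with the floor function. A \emph{grid line} is a line $x=z$ or $y=z$ with $z$ an
integer. Squares are half-open, and \emph{unit squares} are those cut out by the
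grid lines. When a square is used as a vertex, it is located at its center. An
edge \emph{crosses} a line if the line separates its endpoints. Edges of a graph
may intersect or be parallel, but connectivity always refers to the graph. We
write $\kappa(G)$ for the number of components of $G$.

\section{The algorithm}

The algorithm rounds the terminals (Section~\ref{sec:round}), draws a random
dissection (Section~\ref{sec:dissect}), designates portals
(Section~\ref{sec:portals}) and gathers the terminals into groups
(Section~\ref{sec:groups}). It then connects the groups by dynamic programming
(Section~\ref{sec:solve}).

\subsection{Discretize}\label{sec:round}

We may assume $\OPT>0$. Scale the instance so that the largest distance between
mates is $nB$. Joining each pair by a segment gives a solution, so
\begin{equation}\label{eq:opt}
  nB\le\OPT\le n^2B .
\end{equation}
Replace each terminal by the unit square containing it. From now on terminals
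are unit squares, and a terminal may have several mates. The symbol $\OPT$ still
denotes the optimum before rounding. Reattaching the original terminals at the
end costs at most $2n\le 2\,\OPT/B$.

The next lemma provides a reference solution, used only in the analysis.

\begin{lemma}\label{lem:round}
There is a graph $F_0$ on unit squares that connects all mates, has length at
most $(1+9/B)\OPT$, and has no edge longer than $B$. If $c_\ell$ is the number
of its edges that cross the grid line $\ell$, then
\begin{equation}\label{eq:cross}
  \sum_\ell c_\ell\le 2\,\OPT .
\end{equation}
\end{lemma}

\begin{proof}
Take an optimal forest whose Steiner points have degree at least three. It has
fewer than $4n$ edges. Subdivide them into pieces of length at most $B/2$, using
at most $2\,\OPT/B+4n\le 6\,\OPT/B$ pieces in all. Replace every vertex by the
unit square containing it, and discard loops. Each piece grows by at most
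$\sqrt2$, which gives both bounds on length. An edge $e$ between unit squares
crosses as many grid lines as its $\ell_1$-length, which is at most
$\sqrt2\leng(e)$. Finally, $\sqrt2(1+9/B)\le2$.
\end{proof}

\subsection{Dissect}\label{sec:dissect}

Let $L=2^H$ be the least power of two that is at least $n^2B^2$, so that
$H=O(\log n)$. Draw the \emph{shift} $(a_1,a_2)$ uniformly from
$\{0,\dots,L-1\}^2$. For $0\le i\le H$, the \emph{squares of level $i$} are the
sets
\[
  [a_1+p2^i,\;a_1+(p+1)2^i)\times[a_2+q2^i,\;a_2+(q+1)2^i),
  \qquad p,q\in\mathbb Z .
\]
The word ``square'' will always mean one of these. Any two squares are nested or
disjoint, and each square of positive level has four \emph{children}. The level
of a grid line $\ell$ is the largest level of a square with a side on $\ell$.
Thus $x=z$ has level at least $i$ exactly when $a_1\equiv z\pmod{2^i}$, and
likewise for horizontal lines. Hence
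\begin{equation}\label{eq:prob}
  \Prob[\lev(\ell)\ge i]=2^{-i}\qquad(0\le i\le H).
\end{equation}

The algorithm visits only certain squares, which we call \emph{boxes}. The
level-$H$ squares that contain a terminal are boxes, called \emph{roots}. If a
box contains a terminal and has level greater than $2b$, then its four children
are boxes. Any other box is a \emph{leaf}. There are $O(nH)$ boxes, all of level
at least $2b$, and a leaf contains at most $B^4$ terminals.

\subsection{Designate portals}\label{sec:portals}

Let $2^h$ be the least power of two that is at least $BH$, and let $R$ be a box
of level $i$. The \emph{portals} of $R$ are the squares of level at least $i-h$
contained in $R$, including $R$ itself. There are at most
$2\cdot4^h=O(\log^2n)$ of them. The \emph{cells} of $R$ are the $B^2$ squares of
level $i-b$ contained in $R$. A cell has side at least $B$.

\subsection{Group the terminals}\label{sec:groups}

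Let $C$ be a cell of a box $R$, and let $\ell$ be one of the four lines bounding
$R$. The terminals in $C$ that $\ell$ separates from a mate form a \emph{bundle}
of $R$. The \emph{groups} are the parts of the finest partition of the terminals
in which each pair, and each bundle of each box, lies within one part. A group
\emph{straddles} $R$ if it has terminals both inside and outside $R$. Let
$\Gamma_R$ be the set of groups that straddle $R$.

\begin{lemma}\label{lem:groups}
For every box $R$, we have $|\Gamma_R|\le4B^2$.
\end{lemma}

\begin{proof}
If a group straddles $R$, then some pair or bundle within it contains a terminal
$t$ in $R$ and a terminal outside $R$. We claim that $t$ has a mate outside $R$.
For a pair this is clear. For a bundle of a box $R'$, note that $R'$ meets $R$
and is not contained in $R$. So $R'$ contains $R$, and $t$ has a mate outside
$R'$.

By the claim, $t$ lies in a bundle of $R$, and the group contains that bundle.
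Groups are disjoint, and $R$ has at most $4B^2$ bundles.
\end{proof}

A terminal lies in at most $H+1$ boxes. So the boxes, bundles and groups can be
found by sorting and graph search in $O(nH\log n)$ time. Counting the terminals
of each group in each box gives the sets $\Gamma_R$ within the same bound.

\subsection{Solve via dynamic programming}\label{sec:solve}

If some pair is split between two roots, the algorithm gives up and joins every
pair by a segment. Otherwise no group straddles a root, and we run the dynamic
program of the next section. We then reattach the original terminals and return
a spanning forest of the result.

\section{The Dynamic Program}

\subsection{The dynamic programming algorithm}

\subsubsection*{Conforming graphs}

Let $F$ be a finite graph whose vertices are squares and include the terminals.
An edge \emph{leaves} a box $R$ if exactly one of its endpoints is contained in
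$R$. That endpoint is an \emph{exit} of $R$. We call $F$ \emph{conforming} if it
has the following properties.
\begin{itemize}
\item (\emph{group property}) The terminals of each group lie in one component
  of $F$.
\item (\emph{boundary property}) Every box has at most $k$ exits, and roots have
  none.
\item (\emph{portal property}) Every exit of a box is a portal of that box.
\end{itemize}
Theorem~\ref{thm:main} rests on the next two statements, which are proved in
Sections~\ref{sec:structure} and~\ref{sec:correct}, respectively.

\begin{theorem}[Structure Theorem]\label{thm:structure}
With probability at least $1/2$ over the shift, there is a conforming graph of
length at most $(1+89/B)\OPT$.
\end{theorem}

\begin{theorem}\label{thm:dp}
If $F$ is conforming, then the dynamic program returns a graph that connects all
mates and has length at most $(1+1/B)\leng(F)$.
\end{theorem}

\subsubsection*{Entries of the table: subsolutions}

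For a set $Y$ of $m=O(1)$ points, we can find in constant time a tree $\tau(Y)$
that connects $Y$ and is within a factor $1+1/B$ of the shortest. Indeed, let
$m\ge2$ and let $\Delta$ be the diameter of $Y$. A shortest tree has length at
least $\Delta$, fewer than $2m$ edges, and fewer than $m$ Steiner points, all in
the bounding rectangle of $Y$. Moving its Steiner points to a grid of spacing
$\Delta/(4mB)$ adds at most $\Delta/B$. So it suffices to try every set of fewer
than $m$ points of this grid and take minimum spanning trees. We treat the
Steiner points of $\tau(Y)$ as new vertices.

A \emph{subsolution} for a box $R$ is a pair $(G,P)$ built by one of two rules.
Here $G$ is a graph, and $P$ lists the vertices at which edges may be attached
later.
\begin{description}
\item[Leaf rule.] If $R$ is a leaf, choose a set $P$ of at most $k$ portals of
  $R$ and a partition of $P\cup\{\text{terminals in }R\}$. Let $G$ be the
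  disjoint union of the trees $\tau(Y)$ over the parts $Y$.
\item[Join rule.] Otherwise, choose subsolutions $(G_1,P_1),\dots,(G_4,P_4)$ for
  the children of $R$, and put $W=\{R\}\cup P_1\cup\dots\cup P_4$. Choose a set
  $A$ of edges between vertices of $W$ and a set $P\subseteq W$ of at most $k$
  portals of $R$. Let $G$ consist of $G_1,\dots,G_4$, the vertex $R$ and the
  edges $A$.
\end{description}

These rules ignore the requests, which we put into the objective instead. For
each group with a terminal in $R$, add to $G$ a \emph{hub} vertex adjacent to
that group's terminals in $R$. Call the result $G^+$. The \emph{defect} of $G$
is $\kappa(G)-\kappa(G^+)$. Hubs can only merge components. So the defect is
nonnegative, and it is zero exactly when $G$ connects every two terminals in $R$
that belong to the same group. The \emph{value} of $(G,P)$ is the vector
$(\text{defect of }G,\ \leng(G))$, and values are compared lexicographically.

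\subsubsection*{Indices of the table: configurations}

The \emph{configuration} of $(G,P)$ is the triple $(P,\pi,\pi^+)$. Here $\pi$ is
the partition of $P$ by the components of $G$, and $\pi^+$ is the partition of
$P\cup\Gamma_R$ by the components of $G^+$, each group being represented by its
hub.

\begin{lemma}\label{lem:join}
In the join rule, the four child configurations together with $A$ and $P$
determine the configuration of $(G,P)$. They also determine the difference
between its value and the sum of the four child values. Both can be computed in
constant time.
\end{lemma}

\begin{proof}
We obtain $G$ from the disjoint union of $G_1,\dots,G_4$ and the vertex $R$ by
adding $A$. We obtain $G^+$ from the disjoint union of $G_1^+,\dots,G_4^+$ and
the vertex $R$ by adding $A$ and identifying hubs of the same group. A group
that has hubs in two children, or that straddles $R$, straddles every child in
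which it has a hub. So apart from $R$, every vertex that these operations touch,
and every element of $P\cup\Gamma_R$, is recorded in a child configuration.
The child partitions therefore tell us which components merge. This gives $\pi$,
$\pi^+$ and the changes in the two component counts. The length grows by
$\leng(A)$. By Lemma~\ref{lem:groups}, all the objects involved have constant
size.
\end{proof}

\subsubsection*{Dynamic programming procedure}

We run the following procedure on every box, children before parents.
\begin{tabbing}
\textsc{Fill}$(R)$:\\
\qquad\= If $R$ is a leaf, apply the leaf rule in all possible ways.\\
\> Otherwise, apply the join rule in all possible ways to the subsolutions
   stored at the children.\\
\> For each configuration that arises, store one generated subsolution of least
   value.
\end{tabbing}
A joined subsolution is stored as its configuration, its value, the set $A$ and
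four pointers. No group straddles a root, so each root stores exactly one
subsolution with $P=\emptyset$. The dynamic program returns the union of these.

\subsection{Running time}\label{sec:time}

A box has $O(\log^{2k}n)$ choices of $P$. For each, by Lemma~\ref{lem:groups},
it has a constant number of choices of $\pi$ and $\pi^+$. At a leaf, each $P$
gives a constant number of applications of the leaf rule. At any other box there
are $O(\log^{8k}n)$ quadruples of stored subsolutions, each with a constant
number of choices of $A$ and $P$. Every application takes constant time plus a
table lookup. There are $O(n\log n)$ boxes and $k=O(1/\epsilon)$, so the total
time is $O(n\log^{O(1/\epsilon)}n)$. The graph returned has $O(1)$ edges per box
and is recovered by following the pointers.

\subsection{Correctness (proof of Theorem~\ref{thm:dp})}\label{sec:correct}

First, for every subsolution for $R$, the table of $R$ holds one with the same
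configuration and no larger value. At a leaf this is immediate. At any other
box, replace the four child subsolutions by the stored ones that induction
provides, keeping $A$ and $P$. By Lemma~\ref{lem:join}, the configuration is
unchanged and the value does not increase.

Now let $F$ be conforming. We may assume that every box is a vertex of $F$,
possibly isolated. For each leaf $R$, consider each component $K$ of the
subgraph induced by the vertices contained in $R$. Let $Y$ be the set of
terminals and exits of $R$ in $K$. Replace $K$ by $\tau(Y)$, or delete $K$ if
$Y$ is empty, and regard the new Steiner points as contained in $R$. The
resulting graph $F'$ has the same exits as $F$, connects every group, and has
length at most $(1+1/B)\leng(F)$.

For a box $R$, let $G_R$ be the subgraph of $F'$ induced by the vertices
contained in $R$, and let $P_R$ be the set of exits of $R$. We show by induction
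that $(G_R,P_R)$ is a subsolution. By the boundary and portal properties, $P_R$
consists of at most $k$ portals. At a leaf, the claim now holds by construction.
At any other box, take $A$ to be the edges of $G_R$ that do not lie within a
single child. Every endpoint of such an edge, and every exit of $R$, is either
$R$ itself or an exit of a child. So the join rule produces $(G_R,P_R)$.

At a root $R$, the set $P_R$ is empty and $G_R$ has defect zero. Hence the
stored subsolution with $P=\emptyset$ also has defect zero and is no longer than
$G_R$. Every group lies within one root, so the union over the roots connects
all mates. Its length is at most $\leng(F')$. \qed

\section{Proof of the Structure Theorem (Theorem~\ref{thm:structure})}
\label{sec:structure}

We start from the graph $F_0$ of Lemma~\ref{lem:round}, which does not depend on
the shift. We add tree edges to connect the groups, delete the edges that have
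become redundant, and lift the remaining edges to portals.

Recall that a \emph{tree edge} joins a square to its parent. If the child has
level $j$, the edge has length $2^j/\sqrt2$. So the path of tree edges from a
unit square to its level-$i$ ancestor has length less than $2^i$.

\subsection{The Linking Lemma}

\begin{lemma}[Linking Lemma]\label{lem:link}
Let $\ell$ be a grid line and let $X_1,\dots,X_c$ be disjoint finite sets of
unit squares, all fixed before the shift is drawn. Regard each $X_p$ as already
connected. Then there is a set of tree edges, of expected length at most $2c/B$,
that connects every two members of $X=\bigcup_pX_p$ lying in a common square of
level at most $\lev(\ell)-b$.
\end{lemma}

\begin{proof}
By symmetry, let $\ell$ be the line $x=z$. Condition on $a_2$, and let
$\mathcal D$ be the dissection with shift $(z,a_2)$. It does not depend on
$a_1$. Since $a_1\equiv z\pmod{2^{\lev(\ell)}}$, it has the same squares as the
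true dissection at all levels up to $\lev(\ell)$. Run Kruskal's algorithm in
$\mathcal D$:
\begin{tabbing}
\textsc{Link}:\\
\qquad\= For $i=1,\dots,H-b$,\\
\>\qquad\= while some level-$i$ square of $\mathcal D$ contains two members of
  $X$ that are not yet connected,\\
\>\>\qquad join them by the path of tree edges of $\mathcal D$ between them, and
  give this path \emph{rank} $i$.
\end{tabbing}
Each path joins two of the sets $X_p$ that were not yet connected, so there are
at most $c$ paths. Keep those of rank at most $\lev(\ell)-b$. They consist of
tree edges of the true dissection, and they make all the required connections.

The list of paths does not depend on $a_1$. A path of rank $i$ has length less
than $2^{i+1}$, and by~\eqref{eq:prob} it is kept with probability $2^{-i-b}$.
So each path contributes at most $2/B$ to the expected length.
\end{proof}

We apply the lemma twice to each grid line $\ell$ with $c_\ell>0$:
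\begin{itemize}
\item[(a)] to the vertex sets of the components of $F_0$ that have an edge
  crossing $\ell$ (at most $c_\ell$ sets);
\item[(b)] to the endpoints of the edges of $F_0$ that cross $\ell$, taken as
  singletons (at most $2c_\ell$ sets).
\end{itemize}
Let $T$ be the union of all the resulting sets of tree edges.
By~\eqref{eq:cross},
\begin{equation}\label{eq:T}
  \E[\leng(T)]\le\sum_\ell 6c_\ell/B\le12\,\OPT/B .
\end{equation}

\subsection{The Group Property}

The graph $F_0\cup T$ connects every pair. To see that it connects every group,
it remains to consider a bundle, given by a box $R$, a cell $C$ and a line
$\ell$. Each terminal of the bundle is joined in $F_0$ to a mate on the other
side of $\ell$, so it belongs to one of the components in~(a). Since $\ell$
bounds $R$, the level of $C$ is at most $\lev(\ell)-b$. By~(a), the bundle is
connected in $F_0\cup T$.

\subsection{The Boundary Property}

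Let $F_1$ be a minimal set of edges of $F_0$ such that $F_1\cup T$ still
connects every group.

\begin{lemma}\label{lem:few}
At most $12(B+1)$ edges of $F_1$ leave any box.
\end{lemma}

\begin{proof}
Let $R$ be a box of level $i$, and let $uv\in F_1$ leave $R$, with $u$ in $R$.
Let $C$ and $C'$ be the squares of level $i-b$ that contain $u$ and $v$. Their
sides are at least $B\ge\leng(uv)$, so they touch along a side or at a corner.
Thus $C'$ is one of the $4B+4$ squares of its level that surround $R$, and $C$
is one of at most three cells of $R$ touching $C'$. This leaves at most
$12(B+1)$ possibilities for $(C,C')$.

Suppose a second edge $u'v'\in F_1$ has $u'$ in $C$ and $v'$ in $C'$. Some line
$\ell$ bounding $R$ separates $C$ from $C'$. Both edges cross $\ell$, and
$\lev(\ell)\ge i$. By~(b), $T$ alone connects $u$ to $u'$ and $v$ to $v'$. So
$u'v'$ can be deleted, contrary to the minimality of $F_1$.
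\end{proof}

\subsection{The Portal Property}

For each edge $uv\in F_1$, let $\lambda$ be the largest level of a line that it
crosses, and let $j=\max(0,\lambda-h)$. Let $\hat u$ and $\hat v$ be the
level-$j$ squares containing $u$ and $v$. Replace $uv$ by the \emph{lifted edge}
$\hat u\hat v$ and the paths of tree edges from $u$ to $\hat u$ and from $v$ to
$\hat v$. Let $F$ be the graph obtained from $F_1\cup T$ in this way. It still
connects every group.

\subsubsection*{The exits are few, and are portals}

Let $R$ be a box of level $i$. The only tree edge that can leave $R$ joins $R$
to its parent, and $R$ is a portal of itself. Now suppose a lifted edge
$\hat u\hat v$ leaves $R$, with $\hat u\subseteq R$. The square $\hat v$ has the
same level $j\le i$ as $\hat u$ and is not contained in $R$, so it is disjoint
from $R$. Hence $uv$ leaves $R$ as well. It crosses a line bounding $R$, so
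$\lambda\ge i$ and $j\ge i-h$. Thus $\hat u$ is a portal of $R$. By
Lemma~\ref{lem:few}, $R$ has at most $12(B+1)+1\le k$ exits.

A root has no parent, so it can have an exit only if an edge of $F_0$ crosses a
line of level $H$. By \eqref{eq:opt}, \eqref{eq:cross} and~\eqref{eq:prob}, this
has probability at most $2\,\OPT/L\le2/B$. In all other cases $F$ is conforming.

\subsubsection*{Lifting adds little length}

Lifting $uv$ changes nothing if $j=0$. Otherwise it adds two paths shorter than
$2^j$ and moves each endpoint by less than $2^j$. So it adds at most
$4\cdot2^{\lambda-h}$, which we charge to a line of level $\lambda$ crossed by
$uv$. Therefore $\leng(F)\le\leng(F_0)+Z$, where
\[
  Z=\leng(T)+4\cdot2^{-h}\sum_\ell c_\ell\,2^{\lev(\ell)} .
\]
By~\eqref{eq:prob}, $\E[2^{\lev(\ell)}]=H/2+1\le H\le2^h/B$. Together with
\eqref{eq:cross} and~\eqref{eq:T}, this gives
$\E[Z]\le12\,\OPT/B+8\,\OPT/B=20\,\OPT/B$. By Markov's inequality,
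$Z\le80\,\OPT/B$ with probability at least $3/4$. So with probability at least
$3/4-2/B\ge1/2$, the graph $F$ is conforming and has length at most
$(1+89/B)\OPT$. This proves Theorem~\ref{thm:structure}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

The running time was bounded in Sections~\ref{sec:groups} and~\ref{sec:time}.
The output is always feasible. This is clear if the algorithm gives up.
Otherwise the graph of all tree edges within the roots is conforming, and
Theorem~\ref{thm:dp} applies.

With probability at least $1/2$, the graph of Theorem~\ref{thm:structure}
exists. It connects all mates and no edge of it leaves a root, so the algorithm
does not give up. By Theorem~\ref{thm:dp}, after the original terminals are
reattached the output has length at most
\[
  \Bigl(1+\frac1B\Bigr)\Bigl(1+\frac{89}B\Bigr)\OPT+\frac2B\,\OPT
  \le\Bigl(1+\frac{93}B\Bigr)\OPT\le(1+\epsilon)\OPT .
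\]
This completes the proof. \qed

\section{Conclusion}

We have reproved the near-linear-time approximation scheme for Euclidean Steiner
forest. The step from trees to forests takes three things: the bundles of
Section~\ref{sec:groups}, a second use of the lemma that already does the
patching, and a second component count in the dynamic program.

We remark that no step uses the topology of the plane. In a fixed dimension $d$,
lines become hyperplanes, a box has $2dB^d$ bundles, and the count in
Lemma~\ref{lem:few} becomes $O(B^{d-1})$. With constants adjusted to depend on
$d$, the same argument gives an $O(n\polylog n)$-time scheme in $\mathbb R^d$.

\end{document}
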